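\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{alg}{Algorithm}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Strong colourings of graphs with superlogarithmic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong colouring conjecture states that if the vertices of a graph
of maximum degree $\Delta$ are divided into parts of size $2\Delta$
then the graph can be partitioned into independent transversals.
Its asymptotic form was known when $\Delta$ is linear in the number
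$n$ of vertices. We prove the asymptotic form whenever
$\Delta/\log n\to\infty$, by showing that every graph has strong
chromatic number at most $2\Delta+O(\Delta^{15/16}(\log n)^{1/16})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph whose vertex set is divided into parts of size $k$.
An \emph{independent transversal} is an independent set with exactly one
vertex in each part, and a \emph{strong colouring} is a partition of
$V(G)$ into $k$ independent transversals.
The \emph{strong chromatic number} $\chi_s(G)$, introduced by
Alon~\cite{alon88} and Fellows~\cite{fellows}, is the least $k$ such that
every division into parts of size $k$ admits a strong colouring
(we first add fewer than $k$ isolated vertices to make the order
divisible by $k$). The main open problem on this parameter
is the strong colouring conjecture.%
\footnote{The conjecture is folklore, and is stated explicitly
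in~\cite{abz}. The bound would be best possible
(see~\cite{fs}): if the sides of a $K_{\Delta,\Delta}$ lie inside
two parts then its $2\Delta$ vertices need distinct colours.}

\begin{conjecture}[Strong colouring conjecture]\label{conj:strong}
Every graph $G$ of maximum degree $\Delta\ge1$ has $\chi_s(G)\le 2\Delta$.
\end{conjecture}

Alon~\cite{alon92} proved that $\chi_s(G)=O(\Delta)$.
Haxell obtained $3\Delta-1$ in~\cite{haxell04} and
$(11/4+o(1))\Delta$ in~\cite{haxell08}, which to our knowledge
is still the best general bound. Aharoni, Berger and Ziv~\cite{abz}
proved the fractional relaxation of Conjecture~\ref{conj:strong}.
More is known for dense graphs. If $G$ has $n$ vertices then the
conjecture holds for $\Delta\ge n/6$ (see~\cite{am,jjm}), and
Lo and Sanhueza-Matamala~\cite{lsm} showed that
$\chi_s(G)\le(2+o(1))\Delta$ when $\Delta\ge cn$ for a fixed $c>0$.
In these results the number of parts is bounded.
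We show that it may be exponential in the size of the parts.
(The exponent $16$ below is chosen for ease of proof.)

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for
$0<\eps<1/2$. Suppose $G$ is a graph on $n\ge2$ vertices that is divided
into parts of size $k\ge C\eps^{-16}\log n$, and has maximum degree
at most $(1/2-\eps)k$. Then $G$ has a strong colouring.
\end{theorem}

\begin{cor}\label{cor:main}
Every graph $G$ with $n$ vertices and maximum degree $\Delta\ge1$ has
\[\chi_s(G)\le 2\Delta+O\big(\Delta^{15/16}(\log n)^{1/16}\big).\]
In particular, $\chi_s(G)\le(2+o(1))\Delta$ if $\Delta/\log n\to\infty$.
\end{cor}

This settles the asymptotic form of Conjecture~\ref{conj:strong} for all
superlogarithmic degrees. We do not prove the exact conjecture, nor its
asymptotic form when $\Delta=O(\log n)$.
Taking complements, Theorem~\ref{thm:main} says that an $m$-partite
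graph with parts of large size $k$ and minimum degree at least
$(m-3/2+\eps)k$ has a $K_m$-factor for all $m\le e^{c(\eps)k}$,
where the constant $3/2$ is optimal.

The main idea comes from the robust switching method that
Keevash and Yepremyan~\cite{ky} developed for rainbow matchings.
They call a colour reachable if it can be released by a short chain of
switches with many choices at each step, so that it can still be released
after other changes have been made. We apply this idea to vertices.
We construct a partial strong colouring that misses only a few vertices
of each part, together with a random-like set $X$, so that any uncoloured
vertex can be traded for almost any vertex of $X$ in its part, in many
ways. To gain a colour we must make one trade in every part at the same
time. The large number of choices makes clashes between trades rare
enough that Haxell's theorem on independent transversals
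can select all of them at once.

The next section contains our notation and the results that we quote.
We construct the partial colouring in Section~\ref{sec:alg}, and
complete it by switching in Section~\ref{sec:mainproof}.
The final section compares our argument with that of~\cite{lsm}
and explains the role of the logarithm.

\section{Notation}
\label{sec:notation}

Until the end of the proof of Theorem~\ref{thm:main} we fix
$\eps$, $k$, $n$ and $G$ as in its statement, and denote the parts by
$V_1,\dots,V_m$. Edges inside a part have no effect on transversals,
so we assume that there are none.
For $S\sub V(G)$ we write $S_i=S\cap V_i$ and $d(v,S)=|N(v)\cap S|$.
We call $S$ an \emph{$a$-slice} if $|S_i|=a$ for all $i$.
A \emph{partial colouring} is an assignment of colours to some of the
vertices in which every colour class is an independent transversal.
Logarithms are natural.

Let $r_0$ be a large absolute constant, $r=\lceil r_0/\eps\rceil$
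and $\alpha=1/r$. We put
\[K=r^3,\quad t=16r^5\lceil\log n\rceil,\quad q=rt,\quad h=3r^3t,\quad
s=20r^6t,\quad L=2400r^{10}t.\]
By taking $C$ large in terms of $r_0$ we have
\begin{equation}\label{eq:param}
\Delta(G)\le(1/2-4\alpha)k\qquad\text{and}\qquad 3L\le\alpha k.
\end{equation}

We need two theorems on independent transversals.

\begin{theorem}[Haxell~\cite{haxell01}]\label{thm:haxell}
A graph of maximum degree at most $D$ that is divided into non-empty
parts of size at least $2D$ has an independent transversal.
\end{theorem}

\begin{theorem}[Aharoni, Berger and Ziv~\cite{abz}]\label{thm:abz}
Suppose a graph of maximum degree at most $D$ is divided into parts
of the same size $a\ge 2D$. Then there is a probability distribution
on its independent transversals under which each vertex appears with
probability exactly $1/a$.
\end{theorem}

The case $a=2D$ of Theorem~\ref{thm:abz} is the fractional version
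of Conjecture~\ref{conj:strong}. The general case follows by first
passing to a uniformly random subset of each part.

We use the Chernoff bounds
\begin{equation}\label{eq:chernoff}
\PP(W\ge\mu+\lambda)\le e^{-\lambda^2/(2\mu+\lambda)}
\ \text{ for }\mu\ge\EE W,\qquad
\PP(W\le\EE W-\lambda)\le e^{-\lambda^2/(2\EE W)},
\end{equation}
which hold when $W$ is binomial or a sum of independent hypergeometric
variables (see~\cite[Chapter 2]{jlr}).
We also use the following form of the local lemma (see~\cite{hss}).

\begin{lem}\label{lem:lll}
Consider finitely many bad events determined by independent random
variables, and let $0<\xi<1$. Suppose each bad event shares variables
with at most $d$ others and has probability at most $\xi(1-\xi)^d$.
Then with positive probability no bad event occurs. Conditional on this,
any event $F$ that shares variables with at most $d'$ bad events has
probability at most $(1-\xi)^{-d'}\PP(F)$.
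\end{lem}

\section{The colouring algorithm}
\label{sec:alg}

We will colour most vertices by repeatedly removing a random independent
transversal. By Theorem~\ref{thm:abz}, degrees and part sizes can be made
to fall at the same relative rate in expectation. This alone does not give
concentration, as the transversal might usually miss a neighbourhood
and occasionally contain all of it. So we start by bounding the
probability that it contains a given pair of vertices.
The proof uses repeated halving, as in~\cite{alon92,lohsudakov}.
A similar use of Lemma~\ref{lem:lll} to keep a distribution
well spread appears in~\cite{jainpham}.

\begin{lem}\label{lem:spread}
Let $a\ge K$ and let $S$ be an $a$-slice with
$\Delta(G[S])\le(1/2-\alpha)a$. Then there is a random independent
transversal $T\sub S$ such that $\PP(u\in T)=1/a$ and
$\PP(u,u'\in T)\le 4K/a^2$ for all distinct $u,u'\in S$.
\end{lem}

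\begin{proof}
Write $\beta(a)=1/2-\alpha+a^{-1/3}$, so that $\beta(a)\le1/2$ for $a\ge K$.
We prove the lemma by induction on $a$, with the weaker hypothesis
$\Delta(G[S])\le\beta(a)a$ and the stronger conclusion
$\PP(u,u'\in T)\le 4K(1-1/a)/a^2$.
If $K\le a<2K$ then Theorem~\ref{thm:abz} suffices,
as $1/a\le 2K/a^2$.

Suppose $a\ge2K$, and let $a_1=\lfloor a/2\rfloor$ and
$a_2=\lceil a/2\rceil$. Split $S$ into an $a_1$-slice $S^1$ and an
$a_2$-slice $S^2$, uniformly at random and independently in each part.
For $v\in S$ let $B_v$ be the event that $d(v,S^j)>\beta(a_j)a_j$ for
some $j\in\{1,2\}$. We have $\EE d(v,S^j)\le\beta(a)a_j\le a_j/2$.
Also $a_j\le0.51a$, so $\beta(a_j)-\beta(a)\ge a_j^{-1/3}/5$.
As $a$ is large, \eqref{eq:chernoff} gives
\[\PP(B_v)\le 2\exp(-a_1^{1/3}/50)\le a^{-6}.\]
Each $B_v$ depends on the splits of at most $a/2$ parts, and each split
affects at most $a^2/2$ of these events. Thus Lemma~\ref{lem:lll} applies
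with $d=a^3$ and $\xi=a^{-5}$. We condition on no $B_v$ occurring.
Then for $u,u'$ in different parts we have
\[\PP(u,u'\in S^j)\le(1-a^{-5})^{-a^2}(a_j/a)^2\le(1+a^{-2})(a_j/a)^2.\]

Now choose $j$ with probability $a_j/a$, and choose $T\sub S^j$ by the
induction hypothesis. Given the split, a vertex of $S^j$ lies in $T$
with probability $(a_j/a)(1/a_j)=1/a$.
Two vertices of one part never both lie in $T$,
and for $u,u'$ in different parts
\[\PP(u,u'\in T)\le\sum_{j=1}^2(1+a^{-2})\Big(\frac{a_j}{a}\Big)^3
\frac{4K(1-1/a_j)}{a_j^2}\le\frac{4K(1-1/a)}{a^2},\]
as $(1+a^{-2})(1-1/a_j)\le1-1/a$ and $a_1+a_2=a$.
\end{proof}

We can now colour all but $t$ vertices in each part of a slice.

\begin{lem}\label{lem:remove}
Let $a\ge t$ and let $S$ be an $a$-slice with
$\Delta(G[S])\le(1/2-2\alpha)a$. Then $S$ can be partitioned into $a-t$
independent transversals and a $t$-slice $Z$ with $\Delta(G[Z])\le t/2$.
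\end{lem}

\begin{proof}
Let $S^{(a)}=S$. For $j=a,a-1,\dots,t+1$, we stop if
$\Delta(G[S^{(j)}])>(1/2-\alpha)j$. Otherwise we choose $T\sub S^{(j)}$ by
Lemma~\ref{lem:spread} and let $S^{(j-1)}=S^{(j)}\sm T$.

Fix $v\in S$ and let $M_a=d(v,S)/a$. If step $j$ is carried out and
$v\in S^{(j)}$ we let $M_{j-1}=d(v,S^{(j-1)})/(j-1)$,
and otherwise we let $M_{j-1}=M_j$. In the first case, writing $W=d(v,T)$,
we have
\[M_{j-1}-M_j=\frac{M_j-W}{j-1}.\]
Conditional on the previous steps, Lemma~\ref{lem:spread} gives
$\EE W=M_j\le1/2$ and $\EE W^2\le M_j+4KM_j^2\le2K$.
As $e^{-x}\le1-x+x^2/2$ for $x\ge0$, it follows that
$\EE e^{\theta(M_j-W)}\le e^{\theta^2K}$ for $\theta\ge0$.
Hence for any $\lambda>0$ the sequence
\[\exp\Big(\lambda(M_j-M_a)-\lambda^2K\sum_{i=j}^{a-1}i^{-2}\Big),
\qquad j=a,a-1,\dots,t,\]
is a non-negative supermartingale starting at $1$.
We take $\lambda=\alpha t/(4K)$. Since $\sum_{i\ge t}i^{-2}\le2/t$,
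the maximal inequality gives
\[\PP\big(\max_j M_j\ge M_a+\alpha\big)
\le e^{-\lambda\alpha+2\lambda^2K/t}=e^{-\alpha^2t/(8K)}\le n^{-2}.\]
So with positive probability $M_j\le1/2-\alpha$ for all $v$ and $j$.
Then the process does not stop early, and $Z=S^{(t)}$ is as required.
\end{proof}

An arbitrary colouring given by Lemma~\ref{lem:remove} may be hard to
complete, as many vertices may have a colour that cannot be moved
anywhere else in their part. We therefore begin by giving movable
colours to two small slices $X$ and $Y$.

Choose disjoint slices $X$, $Y$, $U_A$, $U_B$ with $s$, $h$, $L+t$, $L+t$
vertices per part, uniformly at random and independently in each part.
There is room for them by \eqref{eq:param}. If $S$ is one of these four
slices and has $a$ vertices per part, then for each $v\in V(G)$ the bound
\begin{equation}\label{eq:slices}
d(v,S)\le(1/2-3\alpha)a
\end{equation}
fails with probability at most $e^{-\alpha^2a}\le n^{-2}$,
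by \eqref{eq:param} and \eqref{eq:chernoff}.
We fix a choice for which \eqref{eq:slices} always holds.

By Lemma~\ref{lem:remove}, each of $U_A$ and $U_B$ contains $L$ disjoint
independent transversals. We denote them by $(T_c:c\in A)$ and
$(T_c:c\in B)$, where $A$ and $B$ are disjoint sets of $L$ colours.
We say that $c$ \emph{fits} a vertex $v$ if $T_c$ contains no neighbour
of $v$. This term always refers to the original transversals $T_c$.
By \eqref{eq:slices}, in each of $A$ and $B$ at most
$(1/2-3\alpha)(L+t)\le(1/2-\alpha)L$ colours fail to fit a given vertex.
Therefore
\begin{equation}\label{eq:pair}
\text{for any $u,v\in V(G)$, each of $A$ and $B$ has at least $2\alpha L$
colours that fit both.}
\end{equation}

We say that $c\in A$ is \emph{flexible in $V_i$} if it fits at least
$\alpha h$ vertices of $Y_i$. The \emph{list} of $x\in X_i$ consists of the
colours of $A$ that fit $x$ and are flexible in $V_i$.
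The \emph{list} of $y\in Y$ consists of the colours of $B$ that fit $y$.
Every list has at least $\alpha L$ colours. For $y\in Y$ this is immediate
from \eqref{eq:pair}. For $x\in X_i$, \eqref{eq:pair} gives at least
$2\alpha Lh$ pairs $(c,y)\in A\times Y_i$ such that $c$ fits $x$ and $y$.
Colours that are not flexible in $V_i$ account for at most $\alpha Lh$
of these pairs, and any other colour accounts for at most $h$.

\begin{alg}\label{alg:main}
We define a partial colouring $\psi$ in three steps.
\begin{enumerate}
\item Go through $X\cup Y$ in any fixed order. Give each vertex a uniformly
random colour from its list, among those not yet given to a vertex
in its part or in its neighbourhood.
\item For each $c\in A\cup B$ and each part $V_i$ in which $c$ was not used
in step (1), give colour $c$ to the vertex of $T_c\cap V_i$.
\item Apply Lemma~\ref{lem:remove} to the set of uncoloured vertices,
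and give each resulting transversal a new colour.
Let $Z$ be the $t$-slice that remains uncoloured.
\end{enumerate}
\end{alg}

Let us check that the algorithm is well-defined. In step (1), by
\eqref{eq:slices} at most $2s\le\alpha L/2$ colours of any list are
excluded, so there are always at least $\alpha L/2$ choices.
After step (2) each colour of $A\cup B$ appears on an independent
transversal. The uncoloured vertices then form a $(k-2L)$-slice, and
$\Delta(G)\le(1/2-2\alpha)(k-2L)$ by \eqref{eq:param},
so step (3) is possible.
Thus $\psi$ has $k-t$ colours, and $\Delta(G[Z])\le t/2$.

The following lemma records what we need from the random choices.

\begin{lem}\label{lem:flexible}
With positive probability the following hold for all $i$ and all $v\in V_i$.
\begin{itemize}
\item[(F1)] For each $x\in X_i$ there are at least $3q$ vertices $y\in Y_i$
such that $\psi(x)$ fits $y$ and $\psi(y)$ fits $v$.
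\item[(F2)] At most $h$ vertices $x\in X_i$ have
$\psi(x)\in\psi(N(v)\cap X)$.
\item[(F3)] At most $t$ vertices $y\in Y_i$ have
$\psi(y)\in\psi(N(v)\cap Y)$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{(F1):} Fix $v\in V_i$, a colour $c$ that is flexible in $V_i$, and
$\alpha h$ vertices of $Y_i$ that $c$ fits. When one of these vertices is
coloured, it has at most $L$ choices, of which at least
$2\alpha L-\alpha L/2$ fit $v$, by \eqref{eq:pair}. So the number of them
whose colour fits $v$ stochastically dominates a binomial variable with
mean $3\alpha^2h/2=9q/2$. By \eqref{eq:chernoff} it is less than $3q$ with
probability at most $e^{-q/4}$. There are at most $n^2$ pairs $(v,c)$, and
$\psi(x)$ is flexible in $V_i$ for every $x\in X_i$.
Thus (F1) fails with probability at most $n^2e^{-q/4}$.

\textbf{(F2):} Let $D=X_i\cup(N(v)\cap X)$, which is a disjoint union of size
at most $2s$. Call a vertex of $D$ a \emph{repeat} if it receives the same
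colour as an earlier vertex of $D$. The colours on $X_i$ are distinct, so the
quantity in (F2) is at most the number of repeats. Given the earlier choices,
each vertex of $D$ is a repeat with probability at most $4s/(\alpha L)$.
So the number of repeats is dominated by a binomial variable with mean at
most $8rs^2/L=4r^3t/3\le h/2$, and exceeds $h$ with probability
at most $e^{-h/6}$.

\textbf{(F3):} Here we count repeats in $Y_i\cup(N(v)\cap Y)$, which has
size at most $2h$. The corresponding mean is at most $8rh^2/L\le t/2$, so
there are more than $t$ repeats with probability at most $e^{-t/6}$.

The total failure probability is at most
$n^2e^{-q/4}+ne^{-h/6}+ne^{-t/6}<1$.
\end{proof}

\section{Switching and counting}
\label{sec:mainproof}

We fix an outcome $\psi$ of Algorithm~\ref{alg:main} that satisfies
Lemma~\ref{lem:flexible}, and add the last $t$ colours one at a time.
In each part an uncoloured vertex $z$ will take the colour of some $y\in Y$,
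which will take the colour of some $x\in X$, leaving $x$ free for the new
colour. The next definition describes the colourings that arise.

\begin{definition}\label{def:close}
For $0\le j\le t$, a partial colouring $\phi$ is \emph{$j$-close} to $\psi$ if
\begin{itemize}
\item[(1)] $\phi$ uses the colours of $\psi$ and $j$ new colours,
\item[(2)] $\phi$ differs from $\psi$ at exactly $j$ vertices of each of
$X_i$, $Y_i$ and $Z_i$ for every $i$, and nowhere else
(we call these vertices \emph{changed}),
\item[(3)] the changed vertices of $X$ have new colours, those of $Y$ have
colours in $A$, and those of $Z$ have colours in $B$.
\end{itemize}
A \emph{switch} for $\phi$ is a triple $(x,y,z)\in X_i\times Y_i\times Z_i$ of
unchanged vertices such that $\phi(x)\notin\phi(N(y))$ and
$\phi(y)\notin\phi(N(z))$. We say that $x$ is \emph{reachable} from $z$ if
$(x,y,z)$ is a switch for at least $q$ vertices $y$.
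\end{definition}

We now show that reachability is robust: almost all of $X$ remains
reachable, however the earlier switches were chosen.

\begin{lem}\label{lem:reach}
Suppose $\phi$ is $j$-close to $\psi$, where $j<t$, and $z\in Z_i$ is unchanged.
Then at least $(1-\alpha)s$ vertices of $X_i$ are reachable from $z$.
\end{lem}

\begin{proof}
Call $y\in Y_i$ \emph{spoilt} if it is changed or
\[\psi(y)\in\psi(N(z)\cap Y)\cup\phi(N(z)\cap Z).\]
As $\psi$ is injective on $Y_i$, by (F3) and $d(z,Z)\le t/2$ there are at most
$t+t+t/2\le q$ spoilt vertices.
Call a pair $(x,y)\in X_i\times Y_i$ \emph{spoilt} if
\[\psi(x)\in\psi(N(y)\cap X)\cup\phi(N(y)\cap Y).\]
As $\psi$ is injective on $X_i$, by (F2) and $d(y,Y)\le h/2$ each $y$ lies in
at most $2h$ spoilt pairs, so there are at most $2h^2$ of them.
Thus the number of $x\in X_i$ that are changed or lie in more than $q$
spoilt pairs is at most
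\[t+2h^2/q=t+18r^5t\le\alpha s.\]

Let $x$ be any other vertex of $X_i$. By (F1) there are at least
$3q-q-q=q$ vertices $y\in Y_i$ such that $\psi(x)$ fits $y$,
$\psi(y)$ fits $z$, and neither $y$ nor $(x,y)$ is spoilt.
We claim that each of them gives a switch $(x,y,z)$.
All three vertices are unchanged. Write $c=\phi(x)=\psi(x)\in A$ and
$c'=\phi(y)=\psi(y)\in B$. By Definition~\ref{def:close}, a vertex of colour $c$
under $\phi$ lies in $T_c$, or lies in $X$ and has colour $c$ under $\psi$,
or lies in $Y$. It is not adjacent to $y$: in the first case because $c$
fits $y$, and in the other two because $(x,y)$ is not spoilt.
Similarly, a vertex of colour $c'$ under $\phi$ lies in $T_{c'}$, or lies in
$Y$ and has colour $c'$ under $\psi$, or lies in $Z$.
It is not adjacent to $z$, because $c'$ fits $z$ and $y$ is not spoilt.
\end{proof}

It remains to choose compatible switches in all of the parts.
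The use of an independent transversal to organise simultaneous
exchanges comes from the proofs of the bound $3\Delta-1$
(see~\cite{haxell04,abz}). Here we take the transversal in an
auxiliary graph whose vertices are switches.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The colouring $\psi$ is $0$-close to itself, and a $t$-close colouring has
$k$ colours, so is a strong colouring. Thus it suffices to turn a $j$-close
colouring $\phi$ with $j<t$ into a $(j+1)$-close colouring.

For each $i$ fix an unchanged $z_i\in Z_i$. By Lemma~\ref{lem:reach} we can
choose $(1-\alpha)s$ vertices $x\in X_i$, and exactly $q$ switches
$(x,y,z_i)$ for each of them. Let $P_i$ be the resulting set of
$(1-\alpha)sq$ switches. We define a graph $H$ with parts $P_1,\dots,P_m$
by joining $(x,y,z_i)$ to $(x',y',z_{i'})$, where $i\ne i'$,
if any of the following holds:
\begin{itemize}
\item[(a)] $xx'\in E(G)$,
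\item[(b)] $yy'\in E(G)$ and $\phi(x)=\phi(x')$,
\item[(c)] $z_iz_{i'}\in E(G)$ and $\phi(y)=\phi(y')$.
\end{itemize}

We count the neighbours of $(x,y,z_i)$ of each type.
By \eqref{eq:slices}, at most $q\,d(x,X)\le(1/2-3\alpha)sq$ satisfy (a).
For (b), there are at most $h/2$ choices of $y'$, and each determines $x'$,
as the colour $\phi(x)$ appears once in each part.
For (c), there are at most $t/2$ choices of $z_{i'}$, each determines $y'$,
and then there are at most $s$ choices of $x'$.
As $h\le ts=\alpha sq$, we obtain
\[\Delta(H)\le(1/2-3\alpha)sq+h/2+ts/2\le(1/2-2\alpha)sq<|P_i|/2.\]
By Theorem~\ref{thm:haxell}, $H$ has an independent transversal
$\{(x_i,y_i,z_i):1\le i\le m\}$.

For all $i$ simultaneously, give $z_i$ the colour $\phi(y_i)$, give $y_i$ the
colour $\phi(x_i)$, and give $x_i$ a new colour $c^*$, the same for all $i$.
Every colour still appears exactly once in each part.
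The class of $c^*$ is independent by (a). By the definition of a switch, a
vertex that joins an old class has no neighbour among the previous members
of that class. Two vertices that join the same old class both lie in $Y$ or
both lie in $Z$, as $A\cap B=\emptyset$, so they are non-adjacent by (b)
or (c). Thus we have a partial colouring, and it is $(j+1)$-close to $\psi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\eps=(C\log(2n)/\Delta)^{1/16}$ and $k=\lceil(2+8\eps)\Delta\rceil$.
It suffices to show that $\chi_s(G)\le k$.
If $\eps\ge1/4$ this follows from Haxell's bound
$\chi_s(G)\le3\Delta-1$~\cite{haxell04}, and if $k\ge n$ it is trivial.
Otherwise, after adding isolated vertices the graph has fewer than $2n$
vertices. We have $k\ge\Delta=C\eps^{-16}\log(2n)$ and
$(1/2-\eps)k\ge(1+2\eps-8\eps^2)\Delta\ge\Delta$,
so Theorem~\ref{thm:main} applies to every division into parts of size $k$.
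\end{proof}

\section{Conclusion}

The closest earlier work is that of Lo and Sanhueza-Matamala~\cite{lsm}.
They also turn Theorem~\ref{thm:abz} into an almost complete colouring, and
then finish with a structure prepared in advance, following the absorbing
method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}.
Their argument views independent transversals as the edges of a hypergraph
of bounded uniformity, so it requires the number of parts to be bounded.
In our argument each switch lies inside one part, and the number of switches
that it clashes with is controlled by the degrees of $G$.
The number of parts therefore matters only in union bounds.
There are also results for the different problem in which degrees
are bounded between each pair of parts, see for example~\cite{km,zhang}.

The main obstacle to removing the logarithm from Theorem~\ref{thm:main} is the
union bound in Lemma~\ref{lem:remove}. We cannot replace it by the local lemma,
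as Theorem~\ref{thm:abz} gives no independence between distant parts.
A version of that theorem with a bounded range of dependence, even for parts
of size $(2+\eps)D$, would be a natural step towards the asymptotic form of
Conjecture~\ref{conj:strong} for all graphs.

\end{document}
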